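\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A quantitative variational principle]{A quantitative variational principle\\ for the Ising model in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the variational principle for the Ising model in a percolation environment, in every dimension and for all values of the parameters. This removes the restriction to the nonmagnetic phase from a theorem of Lammers and Tassy. The minimizers of the specific free energy are the mixtures of the plus and minus fields, and all of them are almost Gibbs. Fields with small specific free energy are close to them on even observables, with an explicit rate. The classification extends to all weakly dependent environments. The proof rests on a new estimate: the energy density of an arbitrary finite Ising ferromagnet has a universal modulus of continuity in the temperature.
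\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Ising model in a percolation environment}
Keep each site of $\mathbb Z^d$ independently with probability $p$, and place a ferromagnetic Ising model at inverse temperature $\beta$ on the sites that are kept. The joint law of the environment and the spins is the \emph{Griffiths singularity random field} of van Enter, Maes, Schonmann, and Shlosman~\cite{EMSS}. Its conditional probabilities involve an infinite-volume Ising expectation, and need not be continuous in the boundary condition. The classical proof of the variational principle~\cite{G} therefore does not apply.

For joint laws of this kind the principle may be false. K\"ulske, Le Ny, and Redig~\cite{KLR} showed that it fails for the random field Ising model when there is phase coexistence. For the Griffiths singularity random field, they proved it when the environment does not percolate. Lammers and Tassy~\cite{LT} developed a general theory for weakly dependent specifications. Their Theorem~6.4 establishes the principle in the whole nonmagnetic phase, where the minimizer is unique. The absence of magnetization is used there both to obtain continuity of the specification and to identify the minimizer.

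\subsection{Latent heat}
In the magnetic phase, one has to show that boundary conditions do not affect the energy density. Convexity gives this outside a countable set of temperatures; see Lebowitz~\cite{L}, and Wouts~\cite{W} for random couplings. The exceptional set was removed by Bodineau~\cite{B} for finite-range models on $\mathbb Z^d$, and by Raoufi~\cite{R} on amenable transitive graphs; see also~\cite{HK}. These two theorems concern deterministic, invariant couplings. Rates that remain valid at the critical point are known in special situations, for example on nonamenable groups~\cite{H}, and for the homogeneous critical model in dimension $d\geq3$, where the infrared bound is available~\cite{P}.

We prove an estimate that holds on every finite graph, for all nonnegative couplings, and with a universal constant. It uses no symmetry, no amenability, and no infinite-volume argument.

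\subsection{Main results}
We show that the variational principle holds for the Griffiths singularity random field for all $p$ and $\beta$, and that the minimizers are the mixtures of the plus and minus fields. The principle is also stable. If a shift-invariant field has specific free energy at most $\delta$, then it agrees with the minimizers on each even local observable up to an error $O((\log 1/\delta)^{-1/5})$. Finally, we replace the percolation environment by an arbitrary weakly dependent one. The joint model then satisfies the variational principle if and only if the environment does.

We borrow two ideas. The comparison of two Ising measures through the sum of their random currents, and the observation that bridges of this sum account for the difference in energy, come from Aizenman, Duminil-Copin, and Sidoravicius~\cite{ADS} and Raoufi~\cite{R}. The passage from the energy to other even correlations is due to Lebowitz~\cite{L}. The new step is to tilt the sum of the currents in favour of large clusters. This shows that a steep increase of the energy is always followed by a further increase, which cannot go on for long because the energy density is bounded.

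\subsection{Structure}
Section~\ref{s_def} contains the definitions and the results that we quote. Section~\ref{s_main} states the theorems. Section~\ref{s_energy} proves the estimate for finite ferromagnets, and Section~\ref{s_min} uses it to classify the minimizers. Section~\ref{s_app} specializes to concrete environments and records what remains open.

\section{Definitions}\label{s_def}

\subsection{Specifications and the specific free energy}
We use the notation of~\cite{LT}, with a finite state space $E$. Let $S:=\mathbb Z^d$, $\Omega:=E^S$, and $\Delta_n:=\{-n,\dots,n\}^d$. The letter $\Lambda$ denotes a finite subset of $S$. For a specification $\gamma$, write $\hat\gamma_\Lambda(\zeta,\omega)$ for the probability of $\zeta\in E^\Lambda$ given the boundary condition $\omega\in\Omega$. All our specifications are \emph{positive}, meaning that these probabilities never vanish. A shift-invariant specification is \emph{weakly dependent} if
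\[
\operatorname{Diam}_\Lambda(\gamma):=\sup_{\zeta,\omega,\omega'}\log\frac{\hat\gamma_\Lambda(\zeta,\omega)}{\hat\gamma_\Lambda(\zeta,\omega')}
\]
is finite for every $\Lambda$, and is $o(|\Delta_n|)$ for $\Lambda=\Delta_n$.

Let $\mathcal H$ denote relative entropy, and $\mathcal H_\Lambda$ the relative entropy of the marginals on $\Lambda$. The \emph{specific free energy} of a shift-invariant random field $\mu$ is
\[
h(\mu|\gamma):=\lim_{n\to\infty}|\Delta_n|^{-1}\mathcal H_{\Delta_n}\bigl(\mu\,|\,\gamma_{\Delta_n}(\cdot,\omega)\bigr).
\]
Write $h_0(\gamma)$ for the set of \emph{minimizers}, that is, of shift-invariant fields with $h(\mu|\gamma)=0$. Write $\mathcal G_\Theta(\gamma)$ for the set of shift-invariant DLR states. Let $\Omega_\gamma$ be the set of configurations at which all the maps $\hat\gamma_\Lambda(\zeta,\cdot)$ are continuous in the product topology. A DLR state $\mu$ is \emph{almost Gibbs} if $\mu(\Omega_\gamma)=1$. The \emph{variational principle} is the statement that $h_0(\gamma)$ is the set of shift-invariant almost Gibbs measures.

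\begin{proposition}[{\cite[Lemma 4.3 and Corollaries 4.4, 5.5, 5.6]{LT}}]\label{p_LT}
Let $\gamma$ be positive and weakly dependent.
\begin{enumerate}
\item The limit $h(\mu|\gamma)$ exists and does not depend on $\omega$. For every $n$,
\[
\inf\nolimits_\xi\mathcal H_{\Delta_n}(\mu|\xi\gamma_{\Delta_n})\leq|\Delta_n|\,h(\mu|\gamma),
\]
where $\xi$ ranges over all probability measures on $\Omega$.
\item We have $\mathcal G_\Theta(\gamma)\subset h_0(\gamma)$, and a minimizer $\mu$ with $\mu(\Omega_\gamma)=1$ is almost Gibbs.
\item Minimizers have finite energy: given the states outside $\Lambda$, every element of $E^\Lambda$ has positive probability almost surely.
\end{enumerate}
\end{proposition}

\subsection{The Ising model in a fixed environment}
From now on $E:=\{-1,0,1\}$ and $\beta\geq0$. The \emph{environment} of $\omega\in\Omega$ is $\eta:=|\omega|\in\{0,1\}^S$. An edge $e=xy$ is \emph{open} if $\eta_e:=\eta_x\eta_y$ equals one. Write $\mathsf E(\Lambda)$ for the set of edges inside $\Lambda$ and $\partial\Lambda$ for the edge boundary, and set
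\[
H_\Lambda(\omega):=\sum\nolimits_{xy\in\mathsf E(\Lambda)\cup\partial\Lambda}\omega_x\omega_y .
\]
For $\tau\in\Omega$, let $\la\cdot\ra^\tau_{\Lambda,\eta}$ be the probability measure on $\sigma\in\{\pm1\}^\Lambda$ proportional to $\ee^{\beta H_\Lambda(\omega)}$, where $\omega$ equals the sitewise product $\eta\sigma$ on $\Lambda$ and equals $\tau$ elsewhere. Thus sites with $\eta_x=0$ carry independent auxiliary spins. The superscripts $0$ and $+$ stand for $\tau\equiv0$ and $\tau\equiv1$. The density of $\la\cdot\ra^\tau_{\Lambda,\eta}$ with respect to $\la\cdot\ra^0_{\Lambda,\eta}$ is at most $\ee^{2\beta|\partial\Lambda|}$. We write $\sigma_A:=\prod_{x\in A}\sigma_x$ for a set of sites $A$, and $\sigma^F:=\prod_{e\in F}\sigma_e$ for a set of edges $F$.

By Griffiths' inequalities, the free and plus measures converge as $\Lambda\uparrow S$, and
\begin{equation}\label{e_sandwich}
\la\sigma_A\ra^0_{\Lambda,\eta}\leq\la\sigma_A\ra^0_\eta\leq\la\sigma_A\ra^+_\eta\leq\la\sigma_A\ra^+_{\Lambda,\eta}\qquad(A\subset\Lambda).
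\end{equation}
The two outer terms depend on $\eta_\Lambda$ only. The plus state $\la\cdot\ra^+_\eta$ is an extremal Gibbs measure, and is therefore tail trivial. Let $\kappa^\pm(\cdot,\eta)$ be the law of $\pm\eta\sigma$ under this state. We also need Lebowitz' inequality~\cite{L}: for all $\tau\in\Omega$ and $A,B\subset\Lambda$, omitting the subscripts $\Lambda,\eta$,
\begin{equation}\label{e_leb}
\la\sigma_A\ra^+-\la\sigma_A\ra^\tau\geq\bigl|\la\sigma_A\sigma_B\ra^+\la\sigma_B\ra^\tau-\la\sigma_B\ra^+\la\sigma_A\sigma_B\ra^\tau\bigr|.
\end{equation}

\subsection{The joint specification}
Let $\pi$ be a positive, weakly dependent specification on $\{0,1\}^S$. For $\zeta\in E^\Lambda$, let $\|\zeta\|$ be its number of nonzero states, and let $\omega^\zeta:=\zeta\omega_{S\setminus\Lambda}$. Define
\begin{equation}\label{e_spec}
\hat\gamma_\Lambda(\zeta,\omega)\propto\hat\pi_\Lambda(|\zeta|,|\omega|)\;2^{-\|\zeta\|}\,\ee^{\beta H_\Lambda(\omega^\zeta)}\,q_\Lambda(|\omega^\zeta|),
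\qquad q_\Lambda(\eta):=\la\ee^{-\beta H_\Lambda(\eta\sigma)}\ra^+_\eta .
\end{equation}

To see that this is a specification, let $\eta'$ be obtained by setting $\eta$ to zero on $\Lambda$. Then $\la\cdot\ra^+_{\eta'}$ has density $\ee^{-\beta H_\Lambda(\eta\sigma)}/q_\Lambda(\eta)$ with respect to $\la\cdot\ra^+_\eta$, since the same relation holds in large finite boxes. It follows that
\[
q_\Lambda(\eta)=1/\la\ee^{\beta H_\Lambda(\eta\sigma)}\ra^+_{\eta'}
\qquad\text{and}\qquad
q_\Delta(\eta)=q_\Lambda(\eta)\,q_\Delta(\eta')\quad\text{for }\Delta\supset\Lambda .
\]
The second identity gives consistency. By the first, the product of the last three factors in~\eqref{e_spec} is within a factor $\ee^{2\beta|\partial\Lambda|}$ of its value at $\omega\equiv0$. That value is the probability of $\zeta$ in the free Ising model on the environment $|\zeta|$. Hence
\[
\operatorname{Diam}_\Lambda(\gamma)\leq2\operatorname{Diam}_\Lambda(\pi)+8\beta|\partial\Lambda|,
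\]
and $\gamma$ is positive and weakly dependent. Note that under $\hat\gamma_\Lambda(\cdot,\omega)$, given the environment $\eta$ in $\Lambda$, the spins have law $\la\cdot\ra^\omega_{\Lambda,\eta}$.

If $\pi$ is the independent specification of the percolation measure $P_p$, then the first identity shows that $\gamma$ is the specification of~\cite[Section~6.4]{LT}, written with the ferromagnetic sign. In this case we set $K^\pm:=P_p\kappa^\pm$.

\section{Main results}\label{s_main}

\subsection{The Griffiths singularity random field}
Call a function $g$ on $\Omega$ \emph{even} if $g(-\omega)=g(\omega)$ for all $\omega$. The fields $K^+$ and $K^-$ agree on even functions.

\begin{theorem}\label{t_grising}
Let $d\geq1$, $p\in(0,1)$, and $\beta\geq0$, and let $\gamma$ be the specification of the Griffiths singularity random field.
\begin{enumerate}
\item The variational principle holds, and
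\[
h_0(\gamma)=\mathcal G_\Theta(\gamma)=\{tK^++(1-t)K^-:t\in[0,1]\}.
\]
\item For each $r\geq1$ there is a constant $C_r=C(d,p,\beta,r)$ with the following property. If $g:\Omega\to[-1,1]$ is even and depends on $\omega_{\Delta_r}$ only, and if $\mu$ is shift-invariant with $h(\mu|\gamma)\leq\delta$ for some $\delta\in(0,1)$, then
\[
|\mu(g)-K^+(g)|\leq C_r\,(\log1/\delta)^{-1/5}.
\]
\end{enumerate}
\end{theorem}

The nonmagnetic phase is the case $K^+=K^-$, in which the first part reduces to~\cite[Theorem~6.4]{LT}.

\subsection{Weakly dependent environments}

\begin{theorem}\label{t_general}
Let $\pi$ be a positive, weakly dependent specification on $\{0,1\}^S$, let $\beta\geq0$, and define $\gamma$ by~\eqref{e_spec}. The minimizers of $\gamma$ are exactly the fields
\begin{equation}\label{e_form}
\mu=(f\nu)\kappa^++((1-f)\nu)\kappa^-,
\end{equation}
where $\nu\in h_0(\pi)$ and $f:\{0,1\}^S\to[0,1]$ is measurable and shift-invariant. Each of them satisfies $\mu(\Omega_\gamma)=\nu(\Omega_\pi)$. In particular, the variational principle holds for $\gamma$ if and only if it holds for $\pi$.
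\end{theorem}

\subsection{The energy of a finite ferromagnet}
Let $(V,\mathsf E)$ be any finite graph with couplings $J_e\geq0$, and fix a number $N\geq|V|+3\sum_eJ_e$. Put $H(\sigma):=\sum_eJ_e\sigma_e$. For $t\in\mathbb R$, let $\la\cdot\ra_t$ be the probability measure on $\{\pm1\}^V$ proportional to $\exp(\ee^tH)$, and define the energy density
\[
u(t):=\ee^t\la H\ra_t/N .
\]

\begin{theorem}\label{t_energy}
There is a universal constant $C$ for which the following hold.
\begin{enumerate}
\item For $t\leq0$ and $\varepsilon\in(0,1)$, we have $u(t+\varepsilon)-u(t)\leq C(\log1/\varepsilon)^{-1/5}$.
\item If $\delta\in(0,1)$ and $\mu$ is a probability measure on $\{\pm1\}^V$ with $\mathcal H(\mu|\la\cdot\ra_0)\leq\delta N$, then
\[
|\mu(H)-\la H\ra_0|\leq CN(\log1/\delta)^{-1/5}.
\]
\end{enumerate}
\end{theorem}

Apply the second part to $\la\cdot\ra_0$ conditioned on either tail of $H$. It shows that a deviation of size $\rho N$ has probability at most $2\exp(-N\ee^{-(C/\rho)^5})$. Thus deviations of the energy have a cost of volume order in every Ising ferromagnet, uniformly in the graph and the temperature.

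\section{The energy of a finite ferromagnet}\label{s_energy}

This section proves Theorem~\ref{t_energy}.

\subsection{Currents}
A \emph{current} is an element $\bn\in\mathbb Z_{\geq0}^{\mathsf E}$, which we view as a multigraph on $V$. Write $|\bn|$ for its number of edges and $\partial\bn$ for its set of vertices of odd degree. For couplings $K=(K_e)_{e\in\mathsf E}$ and $A\subset V$, define
\[
w_K(\bn):=\prod_e\frac{K_e^{\bn_e}}{\bn_e!},\qquad
Z_K(A):=\sum_{\partial\bn=A}w_K(\bn)=2^{-|V|}\sum_\sigma\sigma_A\,\ee^{\sum_eK_e\sigma_e}.
\]
The function $\phi(t):=\log Z_{\ee^tJ}(\varnothing)$ is convex, since it is a log-Laplace transform of $|\bn|$. Its derivative is $Nu$. Therefore $u$ is nonnegative and nondecreasing. By the choice of $N$, we also have $u(t)\leq1$ for $t\leq1$.

Fix $t\leq1$ and $\varepsilon>0$, and put $K:=\ee^tJ$ and $K':=\ee^{t-2\varepsilon}J$. Give a triple of currents the weight
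\[
w(\ba,\bb,\bc):=w_{K'}(\ba)\,w_{K'}(\bb)\,w_{K-K'}(\bc).
\]
Let $\mathbf P$ be the probability measure proportional to $w$ on the triples with $\partial\ba=\partial\bc$ and $\partial\bb=\varnothing$. By the binomial theorem, $\ba+\bc$ and $\bb$ are independent sourceless currents with couplings $K$ and $K'$.

Our main object is the multigraph $\bm:=\ba+\bb$. Its connected components, including isolated vertices, are called \emph{clusters}. Write $\mathcal F_A$ for the set of multigraphs in which every cluster contains an even number of points of $A$. We use the following form of the switching lemma~\cite{GHS,ADS}.

\begin{lemma}\label{l_switch}
For all $A,B\subset V$,
\[
\sum_{\partial\ba\triangle\partial\bc=B,\ \partial\bb=\varnothing}w(\ba,\bb,\bc)\,1(\ba+\bb\in\mathcal F_A)=Z_K(A\triangle B)\,Z_{K'}(A).
\]
\end{lemma}

\begin{proof}
The right side is the total weight of the triples with $\partial\bb=A$ and $\partial\ba\triangle\partial\bc=A\triangle B$. On both sides, fix $\bm$ and $\bc$, which must satisfy $\partial\bm\triangle\partial\bc=B$. We have
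\begin{equation}\label{e_binom}
w(\ba,\bb,\bc)=w_{K'}(\bm)\,w_{K-K'}(\bc)\prod\nolimits_e\binom{\bm_e}{\bb_e}.
\end{equation}
Summing the product of binomials over $\partial\bb=A$ counts the subgraphs of $\bm$ whose set of odd vertices is $A$. There are none if $\bm\notin\mathcal F_A$. Otherwise, symmetric difference with one of them is a bijection onto the even subgraphs of $\bm$.
\end{proof}

\subsection{Bridges}
A \emph{bridge} is an edge of $\bm$ whose removal splits its cluster into two \emph{sides}. Write $\mathsf B$ for the set of bridges, and $s_e$ for the number of vertices in the smaller side of $e\in\mathsf B$.

By~\eqref{e_binom}, given $\bm$ and $\bc$, the current $\bb$ counts the edges of a uniformly random even subgraph of $\bm$. Such a subgraph contains no bridge, and it contains every other edge with probability $1/2$. Hence
\begin{equation}\label{e_bridges}
\mathbf E\bigl[\,|\ba|-|\bb|\ \big|\ \bm,\bc\,\bigr]=|\mathsf B|.
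\end{equation}

\begin{lemma}\label{l_small}
For every real $k\geq0$, at most $2k|\bc|$ bridges have $s_e\leq k$.
\end{lemma}

\begin{proof}
For each bridge $e$, choose a side $L_e$ with $s_e$ vertices. Exactly one edge of $\bm$ leaves $L_e$. So $L_e$ contains a vertex of $\partial\bm=\partial\bc$, and there are at most $2|\bc|$ such vertices.

Suppose that $e\neq e'$ are bridges and that $L_e$ and $L_{e'}$ share a vertex. Each of these sets contains at most half of the cluster, so their union is not the whole cluster. The cuts defined by two bridges do not cross. Therefore one of $L_e$ and $L_{e'}$ is strictly contained in the other. It follows that each vertex lies in at most $k$ of the sets $L_e$ of size at most $k$.
\end{proof}

\subsection{A tilt towards large clusters}
For $\lambda>0$, define
\[
\Psi(\bm):=\prod_{\mathcal C}\cosh(\lambda|\mathcal C|)=(\cosh\lambda)^{|V|}\sum_{A\subset V}(\tanh\lambda)^{|A|}\,1(\bm\in\mathcal F_A),
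\]
where the product is over the clusters of $\bm$. Let $\tilde{\mathbf P}$ have density $\Psi/\mathbf E\Psi$ with respect to $\mathbf P$. The next lemma is the key step.

\begin{lemma}\label{l_tilt}
We have
\[
\tilde{\mathbf E}|\ba|\geq\mathbf E|\ba|+\frac12\,\tilde{\mathbf E}\sum_{e\in\mathsf B}\tanh^2(\lambda s_e).
\]
\end{lemma}

\begin{proof}
Let $1_e$ be the current consisting of a single copy of $e$. Then $\ba_ew_{K'}(\ba)=K'_ew_{K'}(\ba-1_e)$. Lemma~\ref{l_switch}, applied with $B=\varnothing$ and with $B=e$, gives
\begin{align*}
\mathbf P(\bm\in\mathcal F_A)&=\la\sigma_A\ra_t\la\sigma_A\ra_{t-2\varepsilon},\\
\mathbf E[\ba_e1(\bm-1_e\in\mathcal F_A)]&=K'_e\la\sigma_e\sigma_A\ra_t\la\sigma_A\ra_{t-2\varepsilon}.
\end{align*}
In particular, $\mathbf E\ba_e=K'_e\la\sigma_e\ra_t$. Griffiths' inequality $\la\sigma_e\sigma_A\ra_t\geq\la\sigma_e\ra_t\la\sigma_A\ra_t$ now yields
\[
\mathbf E[\ba_e1(\bm-1_e\in\mathcal F_A)]\geq\mathbf E[\ba_e]\,\mathbf P(\bm\in\mathcal F_A).
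\]
Sum this over $A$ with the nonnegative coefficients in the expansion of $\Psi$, and divide by $\mathbf E\Psi$. The result is
\[
\tilde{\mathbf E}\Bigl[\ba_e\frac{\Psi(\bm-1_e)}{\Psi(\bm)}\Bigr]\geq\mathbf E\ba_e .
\]
If $\ba_e\geq1$ and $e$ is not a bridge, then the ratio equals one. If $e$ is a bridge with sides $L$ and $R$, then $\ba_e=1$, and the ratio equals
\[
\frac1{1+\tanh(\lambda|L|)\tanh(\lambda|R|)}\leq1-\frac12\tanh^2(\lambda s_e).
\]
Summing over $e$ proves the lemma.
\end{proof}

\subsection{Growth of the energy}
Put $c:=10^{-6}$.

\begin{lemma}\label{l_growth}
Let $t\leq1$, $\rho\in(0,1]$, and $0<\varepsilon\leq c\rho^5/2$. If $u(t)-u(t-\varepsilon)\geq\rho$, then
\[
u\bigl(t+\varepsilon/(c\rho^4)\bigr)-u(t)\geq c\rho^5 .
\]
\end{lemma}

\begin{proof}
Set $\lambda:=\varepsilon\rho/4$ and $\delta:=\varepsilon/(c\rho^4)$. Since $1\leq\Psi\leq\ee^{\lambda N}$, Jensen's inequality gives $\tilde{\mathbf E}X\leq\lambda N+\log\mathbf E\ee^X$ for every nonnegative random variable $X$. By convexity of $\phi$,
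\begin{align*}
\log\mathbf E\ee^{\delta|\ba+\bc|}&=\phi(t+\delta)-\phi(t)\leq\delta Nu(t+\delta),\\
\log\mathbf E\ee^{\varepsilon|\bb|}&=\phi(t-\varepsilon)-\phi(t-2\varepsilon)\leq\varepsilon Nu(t-\varepsilon).
\end{align*}
Since $\sum_e(K_e-K'_e)\leq2\varepsilon N$, we also have
\[
\log\mathbf E\ee^{|\bc|}=\log\bigl\la\ee^{(\ee-1)\sum_e(K_e-K'_e)\sigma_e}\bigr\ra_t\leq4\varepsilon N .
\]
Therefore
\begin{equation}\label{e_three}
\frac{\tilde{\mathbf E}|\ba|}N\leq u(t+\delta)+\frac{c\rho^5}4,\qquad
\frac{\tilde{\mathbf E}|\bb|}N\leq u(t-\varepsilon)+\frac\rho4,\qquad
\frac{\tilde{\mathbf E}|\bc|}N\leq5\varepsilon .
\end{equation}
Moreover, $\mathbf E|\ba|=\ee^{-2\varepsilon}Nu(t)\geq N(u(t)-2\varepsilon)$.

We first show that many bridges survive the tilt. The identity~\eqref{e_bridges} remains valid under $\tilde{\mathbf P}$, because the tilt is a function of $\bm$. Lemma~\ref{l_tilt} implies $\tilde{\mathbf E}|\ba|\geq\mathbf E|\ba|$, so that
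\[
\tilde{\mathbf E}|\mathsf B|=\tilde{\mathbf E}|\ba|-\tilde{\mathbf E}|\bb|\geq N(\rho-2\varepsilon-\rho/4)\geq\rho N/2 .
\]

Next, take $k:=\rho/(40\varepsilon)$. By Lemma~\ref{l_small} and~\eqref{e_three}, the expected number of bridges with $s_e\leq k$ is at most $10k\varepsilon N=\rho N/4$. Thus the expected number with $s_e>k$ is at least $\rho N/4$. Each of these satisfies
\[
\tanh(\lambda s_e)\geq\tanh(\rho^2/160)\geq\rho^2/200 .
\]
Lemma~\ref{l_tilt} now gives
\[
\frac{\tilde{\mathbf E}|\ba|}N\geq u(t)-2\varepsilon+\frac{\rho^5}{320000}\geq u(t)+2c\rho^5 .
\]
Comparison with the first bound in~\eqref{e_three} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_energy}]
For the first part, let $\rho:=u(t+\varepsilon)-u(t)\leq1$, and assume that $\rho>0$. Define $\varepsilon_1:=\varepsilon$ and
\[
\rho_j:=u(t+\varepsilon_j)-u(t)\geq\rho,\qquad\varepsilon_{j+1}:=(1+c^{-1}\rho_j^{-4})\,\varepsilon_j .
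\]
As long as $\varepsilon_j\leq c\rho^5/2$, we have $\rho_j\leq1$, and Lemma~\ref{l_growth} applies at the point $t+\varepsilon_j$. It gives $\rho_{j+1}\geq\rho_j+c\rho_j^5$, and hence $\rho_{j+1}^{-4}\leq\rho_j^{-4}-c$. This can happen at most $c^{-1}\rho^{-4}$ times. Each step multiplies $\varepsilon_j$ by at most $2c^{-1}\rho^{-4}$. Consequently
\[
\varepsilon\,(2c^{-1}\rho^{-4})^{c^{-1}\rho^{-4}}\geq c\rho^5/2 .
\]
Taking logarithms shows that $\log1/\varepsilon\leq C\rho^{-5}$.

For the second part, put $\varepsilon:=\sqrt\delta$ and $s:=\ee^{\pm\varepsilon}-1$. The entropy inequality and convexity give
\[
s\,\mu(H)\leq\delta N+\log\la\ee^{sH}\ra_0\leq\delta N+s\la H\ra_{\pm\varepsilon}.
\]
We have $|s|\geq\varepsilon/2$. Since $\la H\ra_{\pm\varepsilon}\geq0$, we also have $\la H\ra_\varepsilon\leq Nu(\varepsilon)$ and $\la H\ra_{-\varepsilon}\geq Nu(-\varepsilon)$. Therefore
\[
u(-\varepsilon)-2\varepsilon\leq\mu(H)/N\leq u(\varepsilon)+2\varepsilon .
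\]
Now apply the first part with $t=-\varepsilon$ and with $t=0$.
\end{proof}

\section{Minimizers of the specific free energy}\label{s_min}

Fix $\pi$ and $\gamma$ as in Theorem~\ref{t_general}. Constants may now depend on $d$, $\pi$, and $\beta$. If $\beta=0$, then the boundary condition has no effect on the spins, and the comparisons of boundary conditions below are trivial. We therefore assume $\beta>0$ in their proofs.

\subsection{Boundary conditions}
Let $\Lambda:=\Delta_n$ with $n\geq2$. For $e\in\mathsf E(\Lambda)$, put
\[
D_e(\eta,\tau):=\eta_e\bigl(\la\sigma_e\ra^+_{\Lambda,\eta}-\la\sigma_e\ra^\tau_{\Lambda,\eta}\bigr).
\]
This is nonnegative by~\eqref{e_leb}. The following lemma holds for every single environment.

\begin{lemma}\label{l_box}
For all $\eta$ and $\tau$,
\[
\sum\nolimits_{e\in\mathsf E(\Lambda)}D_e(\eta,\tau)\leq C|\Lambda|(\log n)^{-1/5}.
\]
Moreover, if $F\subset\mathsf E(\Lambda)$ consists of open edges, then
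\begin{equation}\label{e_F}
0\leq\la\sigma^F\ra^+_{\Lambda,\eta}-\la\sigma^F\ra^\tau_{\Lambda,\eta}\leq(\tanh\beta)^{-|F|}\sum\nolimits_{e\in F}D_e(\eta,\tau).
\end{equation}
\end{lemma}

\begin{proof}
Consider the graph $(\Lambda,\mathsf E(\Lambda))$ with $J_e:=\beta\eta_e$ and $N:=(1+3d\beta)|\Lambda|$. Both measures have entropy at most $2\beta|\partial\Lambda|\leq N/n$ relative to the free measure. The first claim follows from Theorem~\ref{t_energy}(2).

Write $D(F)$ for the difference in~\eqref{e_F}. It is nonnegative by~\eqref{e_leb}. For an open edge $e\notin F$, apply~\eqref{e_leb} with $\sigma_A=\sigma^F$ and $B=e$ to get
\[
D(F)\geq\la\sigma_e\ra^+_{\Lambda,\eta}\,D(F\cup\{e\})-\la\sigma^F\sigma_e\ra^+_{\Lambda,\eta}\,D_e .
\]
Griffiths' inequality gives $\la\sigma_e\ra^+_{\Lambda,\eta}\geq\tanh\beta$. Now~\eqref{e_F} follows by induction on $|F|$.
\end{proof}

\subsection{Even observables}
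Fix an even function $g:\Omega\to[-1,1]$ that depends on $\omega_{\Delta_r}$ only. Write $g_x$ for its translate that depends on the box $Q_x:=\Delta_r+x$. Let $I_n$ be the set of sites $x$ with $\Delta_{r+1}+x\subset\Delta_n$, and define
\[
G_n(\eta):=|\Delta_n|^{-1}\sum\nolimits_{x\in I_n}\la g_x(\eta\sigma)\ra^+_{\Delta_n,\eta}.
\]
This function depends on $\eta_{\Delta_n}$ only, and $|G_n|\leq1$.

\begin{lemma}\label{l_even}
If $\mu$ is shift-invariant and its environment has law $\nu$, then for all $n\geq2$,
\[
|\mu(g)-\nu(G_n)|\leq C_r\Bigl((\log n)^{-1/5}+\sqrt{|\Delta_n|\,h(\mu|\gamma)}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\Lambda:=\Delta_n$, and fix $\tau\in\Omega$ and $x\in I_n$. Let $\eta^x$ be obtained by setting $\eta$ to one on $Q_x$. Let $F$ be the set of edges that meet $Q_x$ and are open in $\eta^x$. For both boundary conditions $\#\in\{+,\tau\}$,
\[
\la g_x(\eta\sigma)\ra^\#_{\Lambda,\eta}=\frac{\la g_x(\eta\sigma)X\ra^\#_{\Lambda,\eta^x}}{\la X\ra^\#_{\Lambda,\eta^x}},\qquad X:=\exp\Bigl(-\beta\sum\nolimits_{e\in F}(1-\eta_e)\sigma_e\Bigr).
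\]
The function $\sigma\mapsto g_x(\eta\sigma)$ is even, and the edges of $F$ connect $Q_x$. Hence $g_x(\eta\sigma)X$ and $X$ are linear combinations of the functions $\sigma^{F'}$ with $F'\subset F$, with coefficients bounded by $C_r$. The denominator is at least $\ee^{-\beta|F|}$. So~\eqref{e_F}, applied in the environment $\eta^x$, gives
\begin{equation}\label{e_local}
\bigl|\la g_x(\eta\sigma)\ra^+_{\Lambda,\eta}-\la g_x(\eta\sigma)\ra^\tau_{\Lambda,\eta}\bigr|\leq C_r\,Y_x(\eta^x),
\qquad Y_x(\eta):=\sum_{e\cap Q_x\neq\varnothing}D_e(\eta,\tau).
\end{equation}

Now let $\eta$ be the environment of a sample from $\gamma_\Lambda(\cdot,\tau)$. Since $\gamma$ is positive and weakly dependent, the conditional probability that $\eta\equiv1$ on $Q_x$, given the configuration outside $Q_x$, is at least some constant $c_r>0$. The variable $Y_x(\eta^x)$ is determined by that outside configuration, and $Y_x\geq0$. Therefore the expectation of $Y_x(\eta^x)$ is at most $1/c_r$ times that of $Y_x(\eta)$.

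Put $\bar g:=|\Lambda|^{-1}\sum_{x\in I_n}g_x$. Average~\eqref{e_local} over $x$ and $\eta$, and use the first part of Lemma~\ref{l_box}. This gives
\[
\bigl|\gamma_\Lambda(\bar g-G_n,\tau)\bigr|\leq C_r(\log n)^{-1/5}.
\]
The same bound then holds for every mixture $\xi\gamma_\Lambda$. By Proposition~\ref{p_LT}(1) and Pinsker's inequality, the total variation distance on $\Lambda$ from $\mu$ to the set of these mixtures is at most $\sqrt{|\Lambda|\,h(\mu|\gamma)}$. Finally, $|\mu(\bar g)-\mu(g)|\leq C_r/n$ by shift-invariance.
\end{proof}

\subsection{Classification of the minimizers}

\begin{lemma}\label{l_entropy}
If $\mu$ is shift-invariant and its environment has law $\nu$, then $h(\nu|\pi)\leq h(\mu|\gamma)$. Equality holds if $\mu$ has the form~\eqref{e_form}.
\end{lemma}

\begin{proof}
Under $\hat\gamma_\Lambda(\cdot,0)$, the environment has law $\hat\pi_\Lambda(\cdot,0)$ and the spins have the free Ising law. By the chain rule,
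\[
\mathcal H_\Lambda(\mu|\gamma_\Lambda(\cdot,0))-\mathcal H_\Lambda(\nu|\pi_\Lambda(\cdot,0))
\]
is the mean entropy of the conditional law of $\omega_\Lambda$ given $\eta_\Lambda$, relative to this free law. It is therefore nonnegative. If $\mu$ has the form~\eqref{e_form}, then the conditional law is a mixture of Ising measures with boundary conditions. In that case the difference is at most $2\beta|\partial\Lambda|$.
\end{proof}

\begin{lemma}\label{l_class}
The minimizers of $\gamma$ are exactly the fields~\eqref{e_form} with $\nu\in h_0(\pi)$.
\end{lemma}

\begin{proof}
These fields are minimizers by Lemma~\ref{l_entropy}. Conversely, let $\mu\in h_0(\gamma)$, and let $\nu$ be the law of its environment. The same lemma shows that $\nu\in h_0(\pi)$, and then that $\nu\kappa^+\in h_0(\gamma)$.

Apply Lemma~\ref{l_even} to $\mu$ and to $\nu\kappa^+$, and let $n\to\infty$. We find that these two fields agree on all even local functions. Writing $\bar\mu$ for the image of $\mu$ under $\omega\mapsto-\omega$, this means that
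\[
\mu+\bar\mu=\nu\kappa^++\nu\kappa^- .
\]
Thus $\mu$ has a shift-invariant density $\varphi:\Omega\to[0,1]$ with respect to the right side.

A shift-invariant function is almost surely equal to a tail measurable one~\cite[Proposition~14.9]{G}, and the measures $\kappa^\pm(\cdot,\eta)$ are tail trivial. Hence $\varphi$ equals the shift-invariant function $f^\pm(\eta):=\kappa^\pm(\varphi,\eta)$ almost surely under $\nu\kappa^\pm$. It follows that
\[
\mu=(f^+\nu)\kappa^++(f^-\nu)\kappa^- .
\]
Comparing the laws of the environment gives $f^++f^-=1$ almost surely.
\end{proof}

\subsection{Continuity of the specification}
Call an environment $\eta$ \emph{regular} if $\la\sigma_e\ra^0_\eta=\la\sigma_e\ra^+_\eta$ for each of its open edges.

\begin{lemma}\label{l_regular}
Under every shift-invariant law, the environment is almost surely regular. If $\eta$ is regular, then $q_\Lambda$ is continuous at $\eta$ for every $\Lambda$.
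\end{lemma}

\begin{proof}
By~\eqref{e_sandwich} and Lemma~\ref{l_box} with $\tau\equiv0$,
\[
\sum\nolimits_{e\in\mathsf E(\Delta_n)}\eta_e\bigl(\la\sigma_e\ra^+_\eta-\la\sigma_e\ra^0_\eta\bigr)\leq C|\Delta_n|(\log n)^{-1/5}.
\]
All terms are nonnegative. Take expectations, divide by $|\Delta_n|$, and let $n\to\infty$ to obtain the first claim.

Let $\eta$ be regular, and let $F$ be a finite set of open edges. By~\eqref{e_F}, the difference between $\la\sigma^F\ra^+_{\Delta_n,\eta}$ and $\la\sigma^F\ra^0_{\Delta_n,\eta}$ tends to zero. By~\eqref{e_sandwich}, the number $\la\sigma^F\ra^+_{\eta'}$ lies between the two whenever $\eta'$ agrees with $\eta$ on $\Delta_n$. So $\eta'\mapsto\la\sigma^F\ra^+_{\eta'}$ is continuous at $\eta$. In a neighbourhood of $\eta$, the function $q_\Lambda$ is a fixed linear combination of finitely many such functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_general}]
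The description of the minimizers is Lemma~\ref{l_class}. Let $\mu$ be a minimizer, and let $\nu\in h_0(\pi)$ be the law of its environment. The field $\nu$ has finite energy, so by Lemma~\ref{l_regular}, almost surely every finite modification of $\eta$ is regular.

Suppose that $|\omega|$ has this property. Then for all $\Lambda$ and $\zeta$, the product of the last three factors in~\eqref{e_spec} is positive and continuous at $\omega$. It follows that $\omega\in\Omega_\gamma$ if and only if $|\omega|\in\Omega_\pi$. Thus $\mu(\Omega_\gamma)=\nu(\Omega_\pi)$.

By Proposition~\ref{p_LT}(2), a specification satisfies the variational principle if and only if all its minimizers are concentrated on its continuity points. Every $\nu\in h_0(\pi)$ is the environment law of the minimizer $\nu\kappa^+$, so the last assertion follows.
\end{proof}

\section{Applications}\label{s_app}

\subsection{The Griffiths singularity random field}

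\begin{proof}[Proof of Theorem~\ref{t_grising}]
The independent specification $\pi$ is continuous everywhere. Proposition~\ref{p_LT}(1) and Lemma~\ref{l_entropy} give
\begin{equation}\label{e_env}
\mathcal H_{\Delta_n}(\nu|P_p)\leq|\Delta_n|\,h(\nu|\pi)\leq|\Delta_n|\,h(\mu|\gamma)
\end{equation}
whenever $\mu$ is shift-invariant and its environment has law $\nu$. In particular, $h_0(\pi)=\{P_p\}$. Since $P_p$ is ergodic, the function $f$ in~\eqref{e_form} is almost surely constant. The first part now follows from Theorem~\ref{t_general} and Proposition~\ref{p_LT}(2).

For the second part, apply Lemma~\ref{l_even} to $\mu$ and to the minimizer $K^+$. Bound $|\nu(G_n)-P_p(G_n)|$ using~\eqref{e_env} and Pinsker's inequality. This yields
\[
|\mu(g)-K^+(g)|\leq C_r\Bigl((\log n)^{-1/5}+\sqrt{|\Delta_n|\,\delta}\Bigr)
\]
for all $n\geq2$. The choice $n:=\lceil\delta^{-1/(2d)}\rceil$ completes the proof.
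\end{proof}

\subsection{Gibbsian environments}
Let $\pi$ be the specification of a shift-invariant, absolutely summable potential on $\{0,1\}^S$. It is positive, weakly dependent, and continuous everywhere~\cite[Section~6.1]{LT}. By Theorem~\ref{t_general}, the Ising model in this environment satisfies the variational principle at every temperature. This includes the case in which the environment itself has several phases.

\subsection{What remains open}
Theorem~\ref{t_grising} holds on the boundary between the nonmagnetic and magnetic phases, but it does not say whether $K^+=K^-$ there. We have not been able to decide this for $d\geq3$.

The question is related to the restriction to even observables in Theorem~\ref{t_grising}(2). The constant $C_r$ is bounded on compact sets of parameters with $\beta>0$. The plus field at inverse temperature $\beta'$ has specific free energy $O(|\beta-\beta'|)$ relative to the specification at $\beta$. Hence a similarly uniform stability estimate for the observable $\omega_0$ would force the magnetization to vanish at the critical point.

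Finally, we do not expect the logarithmic rate to be optimal. It would be interesting to know whether Theorem~\ref{t_energy} holds with a universal H\"older exponent.

\begin{thebibliography}{EMSS}

\bibitem[ADS]{ADS} M.~Aizenman, H.~Duminil-Copin, and V.~Sidoravicius, \emph{Random currents and continuity of Ising model's spontaneous magnetization}, Comm. Math. Phys. \textbf{334} (2015), 719--742.

\bibitem[B]{B} T.~Bodineau, \emph{Translation invariant Gibbs states for the Ising model}, Probab. Theory Related Fields \textbf{135} (2006), 153--168.

\bibitem[EMSS]{EMSS} A.~van Enter, C.~Maes, R.~H. Schonmann, and S.~Shlosman, \emph{The Griffiths singularity random field}, Amer. Math. Soc. Transl. Ser.~2 \textbf{198} (2000), 51--58.

\bibitem[G]{G} H.-O. Georgii, \emph{Gibbs measures and phase transitions}, 2nd ed., De Gruyter, 2011.

\bibitem[GHS]{GHS} R.~B. Griffiths, C.~A. Hurst, and S.~Sherman, \emph{Concavity of magnetization of an Ising ferromagnet in a positive external field}, J. Math. Phys. \textbf{11} (1970), 790--795.

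\bibitem[HK]{HK} U.~T. Hansen and F.~R. Klausen, \emph{The end of the double random current}, arXiv:2607.07616.

\bibitem[H]{H} T.~Hutchcroft, \emph{Continuity of the Ising phase transition on nonamenable groups}, arXiv:2007.15625.

\bibitem[KLR]{KLR} C.~K\"ulske, A.~Le Ny, and F.~Redig, \emph{Relative entropy and variational properties of generalized Gibbsian measures}, Ann. Probab. \textbf{32} (2004), 1691--1726.

\bibitem[LT]{LT} P.~Lammers and M.~Tassy, \emph{Variational principle for weakly dependent random fields}, arXiv:1907.05414.

\bibitem[L]{L} J.~L. Lebowitz, \emph{Coexistence of phases in Ising ferromagnets}, J. Stat. Phys. \textbf{16} (1977), 463--476.

\bibitem[P]{P} Y.~R. Pei, \emph{Polynomial one-arm decay for the critical Ising model in dimension three}, arXiv:2612.12311.

\bibitem[R]{R} A.~Raoufi, \emph{Translation-invariant Gibbs states of the Ising model: general setting}, Ann. Probab. \textbf{48} (2020), 760--777.

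\bibitem[W]{W} M.~Wouts, \emph{A coarse graining for the Fortuin--Kasteleyn measure in random media}, Stochastic Process. Appl. \textbf{118} (2008), 1929--1972.

\end{thebibliography}

\end{document}
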